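# Skew Hadamard matrices of order $2^tv$ exist for every odd $v$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1978 Seberry conjectured that for every odd $v$ there is a skew Hadamard matrix of order $2^tv$ for some $t$. We prove this conjecture, and show that every $t\ge 52\log_2 v$ works. The construction is explicit and the proof is self-contained.

## 1. Introduction

A *sign matrix* is a matrix with all entries $\pm1$. A *Hadamard matrix* of order $n$ is an $n\times n$ sign matrix $M$ with $MM^{\mathsf T}=nI$. It is *skew* if $M+M^{\mathsf T}=2I$. Equivalently, $M=I+K$, where $K$ is skew-symmetric, has entries $\pm1$ off the diagonal, and satisfies $K^2=-(n-1)I$.

### Previous results

Seberry [9] proved in 1976 that for every odd $v$ there is a Hadamard matrix of order $2^tv$ with $t$ about $2\log_2v$. The exponent was later reduced by Craigen [2], Livinskyi, Du and Jiang, and others (see [4]). In 1978 she conjectured the skew analogue [10]:

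> For every odd integer $v$ there is an integer $t$ such that a skew Hadamard matrix of order $2^tv$ exists.

This is listed as open in the December 2026 survey of Đoković, Kotsireas, Kumar, Ó Catháin and Seberry [3, Problem 2]. The best results recorded there are as follows.

* Paley's construction settles those $v$ for which some $2^tv-1$ is a prime power. This fails for $v=509203$, for example [1]. Other algebraic families, product theorems and computer searches cover further special values of $v$.
* Kline proved the conjecture for prime powers $v\equiv3,5\pmod 8$ and $v\equiv7\pmod{16}$.
* Kolpakov [8] proved the corresponding statement for *symmetric* Hadamard matrices and all odd $v$.

### The new result

**Theorem 1.** *For every odd positive integer $v$ and every integer $t\ge52\lfloor\log_2v\rfloor$, there is a skew Hadamard matrix of order $2^tv$.*

This proves Seberry's conjecture, with an exponent of the same logarithmic order as in her 1976 theorem. The constant is not optimized. The stronger conjecture that $t=2$ always suffices is not addressed here.

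**Corollary 2.** *Let $n=2^tv\ge4$ be as in Theorem 1. Then there are a conference matrix of order $n$, a doubly regular tournament on $n-1$ vertices, and an equiangular tight frame of $n$ vectors in $\mathbb C^{n/2}$.*

*Proof.* The matrix $K$ is a conference matrix. Doubly regular tournaments on $n-1$ vertices exist exactly when skew Hadamard matrices of order $n$ do [11]. Finally, $I+iK/\sqrt{n-1}$ is twice an orthogonal projection of rank $n/2$, has unit diagonal, and has off-diagonal entries of constant modulus. It is therefore the Gram matrix of the required frame. ∎

### Method and credits

We start from the idea behind the Kirkman frames of Jasper, Mixon and Fickus [6]. If a sparse structure is resolved into parallel classes, then rows of a Hadamard matrix can make it flat without changing its inner products. In Section 2 we apply this idea to signed permutation matrices and obtain sign matrices with prescribed commutation relations. Rank-one blocks of the kind used there also appear in [5, 7].

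The resulting triple of matrices of order 16 (Lemma 3) is not new. Such a triple occurs in Kolpakov [8], as quoted and used by Young [13]. We also use the orthogonal design of type $(1,1,1,1,2,2,4,4,\dots)$ due to Robinson [12], and Seberry's device [9] of balancing a Gram matrix with copies of $J$ and $J-2I$. Everything needed from these sources is proved below.

The proof has two new ingredients.

1. For every odd $v$ we build a zero-sum substitute for the Paley core, using only $O(\log v)$ extra tensor factors. We also build a commuting companion that cancels the non-flat spectrum of a tournament matrix (Section 3).
2. We insert these matrices into the *middle* tensor factors of Robinson's design. Every variable that would interfere with them is filled with the all-ones matrix, which annihilates them (Section 4).

Section 5 chooses the multiplicities.

### Notation

Put
$$
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
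\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
H=\sigma_3+\sigma_1,\quad H'=\sigma_3-\sigma_1 .
$$
The matrices $\sigma_1,\sigma_3,\varepsilon$ anticommute in pairs, and so do $H,H',\varepsilon$. Let $H_c=H^{\otimes c}$. This is a symmetric sign matrix of order $2^c$ with $H_c^2=2^cI$.

## 2. Kirkman flattening

**Lemma 3.** *There are symmetric sign matrices $A,B$ of order $16$ that commute with $H_4$ and satisfy $A^2=B^2=16I$ and $AB=-BA$.*

*Proof.* Let $E_0=I+\sigma_1$, $E_1=I-\sigma_1$, and $E_{ab}=E_a\otimes E_b$. The four symmetric sign matrices $E_r$, $r\in\{0,1\}^2$, are the outer products of the rows of $H_2$ with themselves. Hence $E_rE_{r'}=4\delta_{rr'}E_r$ and $\sum_rE_r=4I$.

Call $(S_r)$ a *resolution* if the $S_r$ are signed permutation matrices whose supports partition the $4\times4$ square. Then $\Phi(S)=\sum_rS_r\otimes E_r$ is a sign matrix, and
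$$\Phi(S)\Phi(S')=4\sum_rS_rS'_r\otimes E_r .$$
So symmetry, squares and commutation relations can be checked one class $r$ at a time.

Each matrix column of the following table is a resolution into symmetric involutions.

| $r$ | $S_r$ | $S'_r$ | $S''_r$ |
|---|---|---|---|
| 00 | $\sigma_3\otimes\sigma_3$ | $\sigma_3\otimes I$ | $\sigma_1\otimes\sigma_1$ |
| 01 | $\sigma_3\otimes\sigma_1$ | $\sigma_1\otimes\sigma_3$ | $I\otimes\sigma_1$ |
| 10 | $\sigma_1\otimes\sigma_3$ | $\sigma_3\otimes\sigma_1$ | $I\otimes\sigma_3$ |
| 11 | $\sigma_1\otimes\sigma_1$ | $\varepsilon\otimes\varepsilon$ | $\sigma_1\otimes I$ |

In each row, $S'_r$ and $S''_r$ anticommute with each other and commute with $S_r$. Thus $\Phi(S')$ and $\Phi(S'')$ have the required properties, with $\Phi(S)$ in place of $H_4$.

After a permutation of tensor factors, $\Phi(S)=G\otimes G$, where $G=\sigma_3\otimes E_0+\sigma_1\otimes E_1$. In the ordered basis $(e_1,e_3,-e_4,e_2)$, the matrix of $G$ is $H_2$. So a signed permutation matrix conjugates $\Phi(S)$ to $H_4$. Conjugating $\Phi(S')$ and $\Phi(S'')$ by the same matrix gives $A$ and $B$. ∎

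## 3. Two commuting zero-sum matrices

From now on $v=2u+1\ge3$, $\ell=\lfloor\log_2v\rfloor$ and $L=2^\ell$. Thus $L/2\le u<L$.

### 3.1 Commuting systems

A *word of level $c$* is a matrix Laurent polynomial $U(z)=\sum_{s\in\Sigma}U_sz^s$, with finite *support* $\Sigma\subset\mathbb Z$, such that:

* each $U_s$, $s\in\Sigma$, is a symmetric sign matrix of order $2^c$;
* $U(z^{-1})=U(z)$ (an *even* word) or $U(z^{-1})=-U(z)$ (an *odd* word);
* $U(z)^2=2^cq_U(z)I$ for a scalar Laurent polynomial $q_U$.

A *system* is a set of words of one level $c$ that commute with one another and with $H_c$, as matrices over $\mathbb R[z,z^{-1}]$. A *sign polynomial* is a word of level $0$.

If $p$ is a sign polynomial, we may adjoin $pH_c$ to any system, and its $q$ is $p^2$. We abbreviate this word to $p$. If $U$ is in the system, we may also adjoin $pU$, with $q_{pU}=p^2q_U$, provided the sums of an exponent of $p$ and an exponent of $U$ are all distinct. These two operations do not change the level.

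**Lemma 4.** *Let $U,V$ be words of the same parity in a system of level $c$. Replace every word $Y$ of the system by $H_4\otimes Y$. This gives a system of level $c+4$ and preserves supports, parities and the polynomials $q_Y$. We may then adjoin a further word of the same parity as $U$ and $V$, as follows.*

* **Sum.** *If $U,V$ have disjoint supports, there is a word on the union of the supports with $q=q_U+q_V$.*
* **Mean.** *If $U,V$ have the same support, there is a word on that support with $q=(q_U+q_V)/2$.*

*Proof.* Use, respectively,
$$A\otimes U+B\otimes V\qquad\text{and}\qquad \tfrac12(A+B)\otimes U+\tfrac12(A-B)\otimes V .$$
The matrices $\frac12(A\pm B)$ are symmetric $\{0,\pm1\}$-matrices with complementary supports. They anticommute, and each has square $8I$. So in both cases the coefficients are symmetric sign matrices. The mixed terms in the square cancel because $UV=VU$, which gives the stated $q$. Since $A$ and $B$ commute with $H_4$, the new word commutes with $H_{c+4}$ and with every $H_4\otimes Y$. ∎

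All earlier words remain in the system and may be reused. The final level is therefore four times the *total number* of sums and means performed.

### 3.2 The two words

Put $\theta_s^\pm=z^s\pm z^{-s}$ and
$$\tau_i=\theta^-_{2i+1}\quad(0\le i<u),\qquad \tau=\sum_{i<u}\tau_i,\qquad \omega=\sum_{i<u}\tau_i^2 .$$
Let $\Omega$ be the set of odd integers $s$ with $|s|<v$.

**Lemma 5.** *There is a system of level $c\le24\ell-20$ containing odd words $U_1,U_2$, both with support $\Omega$, such that*
$$q_{U_1}=\omega,\qquad q_{U_2}=\omega+\frac{\omega-\tau^2}{L}.$$

*Proof.* **The first word.** For $0\le j<\ell$ let
$$n_j=\lfloor u/2^j\rfloor,\qquad \Sigma_j=\{(2a+1)2^j:0\le a<n_j\}.$$
By downward induction on $j$ we construct an even word $F_j^+$ and an odd word $F_j^-$, each with support $\Sigma_j\cup-\Sigma_j$, such that
$$q_{F_j^\pm}=\sum_{s\in\Sigma_j}(\theta_s^\pm)^2 .$$
Since $n_{\ell-1}=1$, we start at level $0$ with $F_{\ell-1}^\pm=\theta^\pm_{L/2}$.

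Suppose $F_j^\pm$ have been constructed and $j\ge1$. Put $d=2^{j-1}$. We have
$$\theta_d^+\theta_s^\pm=\theta_{s+d}^\pm+\theta_{s-d}^\pm,\qquad
\theta_d^-\theta_s^\mp=\theta_{s+d}^\pm-\theta_{s-d}^\pm .$$
Consecutive exponents of $F_j^\pm$ differ by $4d$, so $\theta_d^+F_j^\pm$ and $\theta_d^-F_j^\mp$ are words. They have the same support and parity, and their mean has
$$q=\sum_{s\in\Sigma_j}\bigl((\theta_{s-d}^\pm)^2+(\theta_{s+d}^\pm)^2\bigr).$$
The numbers $s\pm d$ are the first $2n_j$ elements of $\Sigma_{j-1}$. If $n_{j-1}=2n_j$, this mean is $F_{j-1}^\pm$. Otherwise one element $s'$ of $\Sigma_{j-1}$ is missing, and we take the sum with $\theta_{s'}^\pm$.

Each step uses at most four sums and means. Set $U_1=F_0^-$.

**The second word.** Put $\tau_i=0$ for $u\le i<L$. For a dyadic interval $Q=[a2^j,(a+1)2^j)\subseteq[0,L)$ with $1\le j\le\ell$, let $\eta_Q$ be the sum of the $\tau_i$ over the left half of $Q$ minus their sum over the right half. Parseval's identity for the Haar basis of $\mathbb R^L$ is an identity of quadratic forms, so it gives
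$$\omega=\frac{\tau^2}{L}+\sum_{j=1}^{\ell}2^{-j}\sum_{|Q|=2^j}\eta_Q^2 .\tag{1}$$

For each $j$ we construct an odd word $V_j$ with support $\Omega$ and $q_{V_j}=\sum_{|Q|=2^j}\eta_Q^2$. For $j=\ell$, take the sign polynomial $\eta_{[0,L)}$. For $j<\ell$, let
$$p_j=-\sum_{r\text{ odd},\ 0<r<2^j}\theta_r^- .$$
If $a<n_j$, then $\eta_Q=p_j\theta_s^+$ with $s=(2a+1)2^j$. The exponents of $F_j^+$ are $2^{j+1}$ apart, so $p_jF_j^+$ is an odd word. Its support consists of the odd integers of absolute value less than $2^{j+1}n_j$, and its $q$ is the sum of $\eta_Q^2$ over $a<n_j$.

If $2^j$ divides $u$, this word is $V_j$. Otherwise exactly one more $\eta_Q$ with $|Q|=2^j$ is nonzero. It is an odd sign polynomial whose support is the rest of $\Omega$, and $V_j$ is its sum with $p_jF_j^+$.

Now put $Y_\ell=U_1$, and let $Y_{j-1}$ be the mean of $V_j$ and $Y_j$ for $j=\ell,\dots,1$. By (1), the word $U_2=Y_0$ satisfies
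$$q_{U_2}=\sum_{j=1}^\ell2^{-j}q_{V_j}+\frac{\omega}{L}=\omega+\frac{\omega-\tau^2}{L}.$$
In total we used at most $4(\ell-1)+(\ell-1)+\ell=6\ell-5$ sums and means. ∎

### 3.3 Passing to circulants

Let $Z$ be the cyclic shift matrix of order $v$, let $R$ be the permutation matrix of $x\mapsto-x$ on $\mathbb Z_v$, and let $J$ be the all-ones matrix of order $v$. Then $RZR=Z^{-1}$.

The set $\Omega$ represents each nonzero residue modulo $v$ exactly once, and so does $2\Omega$. Hence
$$\omega(Z)=J-vI,\qquad T:=\tau(Z)=\sum_{r=1}^{v-1}(-1)^{r+1}Z^r .$$
The matrix $T$ is skew-symmetric with entries $\pm1$ off the diagonal. It satisfies $TJ=JT=0$ and $RT=-TR$. The matrix
$$P:=Z^{-u}(I-T)=\sum_{r=-u}^{u}(-1)^{r+u}Z^r$$
is a symmetric circulant sign matrix, and
$$P^2=PP^{\mathsf T}=I-T^2 .\tag{2}$$

Take $c,U_1,U_2$ from Lemma 5, and write $U(Z)=\sum_sU_s\otimes Z^s$. Define
$$f=c+1\le24\ell-19,\qquad X=H_f,\qquad W_m=H'\otimes U_m(Z)\quad(m=1,2).$$
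The matrices $W_m$ have order $2^fv$, and they have the following properties.

* The matrices $X\otimes I\pm W_m$ are sign matrices with circulant $v\times v$ blocks, because $U_m$ has support $\Omega$.
* $W_m$ is skew-symmetric, anticommutes with $I\otimes R$, and is annihilated on both sides by $I\otimes J$. This holds because $U_m$ is odd and has symmetric coefficients.
* $W_1W_2=W_2W_1$, because $U_1$ and $U_2$ commute.
* $W_m$ anticommutes with $X\otimes C$ for every circulant $C$, because $U_m$ commutes with $H_c$ and $H'$ anticommutes with $H$.

By Lemma 5, their squares are given by
$$-W_1^2=2^fI\otimes(vI-J),\qquad
-W_2^2=2^fI\otimes\Bigl(vI-J+\frac{vI-J+T^2}{L}\Bigr).\tag{3}$$

Call a matrix *admissible* if it has the form
$$M(C,W)=(X\otimes C+W)(I\otimes R),$$
where $(C,W)$ is one of
$$(P,0),\quad(J,0),\quad(J-2I,0),\quad(I,\pm W_1),\quad(I,\pm W_2).$$

**Lemma 6.** *Admissible matrices are symmetric sign matrices. They commute with one another and anticommute with $I\otimes T$. Moreover,*
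$$M(C,0)^2=2^fI\otimes C^2,\qquad M(I,W)^2+M(I,-W)^2=2(2^fI-W^2).\tag{4}$$

*Proof.* Each $X\otimes C+W$ is a sign matrix. The matrices $X\otimes CR$ and $W(I\otimes R)$ are symmetric. Every $C$ in the list is a symmetric circulant, so it commutes with $R$. Therefore
$$\begin{aligned}
M(C,W)\,M(C',W')&=(X\otimes C+W)(X\otimes C'-W')\\
&=2^fI\otimes CC'+W(X\otimes C')+W'(X\otimes C)-WW' .
\end{aligned}$$
This expression is unchanged when the two pairs are exchanged, and it gives (4). Finally, $I\otimes T$ commutes with $X\otimes C+W$ and anticommutes with $I\otimes R$. ∎

## 4. The array

**Proposition 7.** *Let $k\ge1$, and let $M_i,M_i'$ $(0\le i<k)$ be admissible matrices such that*
$$I\otimes(P^2+J^2)+2^{-f}\sum_{i=0}^{k-1}2^i\bigl(M_i^2+M_i'^{\,2}\bigr)=2^{k+1}vI .\tag{5}$$
*Then there is a skew Hadamard matrix of order $2^{2k+2f+1}v$.*

*Proof.* Put $g=k+f$ and $h=k+f+g=2k+2f$.

**Step 1: Robinson's design.** For $0\le e<h$ define
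$$\lambda_e=I_2^{\otimes(h-1-e)}\otimes\varepsilon\otimes H^{\otimes e},\qquad
\gamma_e=H^{\otimes e}\otimes\varepsilon\otimes I_2^{\otimes(h-1-e)} .$$
These matrices are skew-symmetric with square $-2^eI$.

Index rows and columns by binary strings of length $h$. The support of $\lambda_e$ consists of the pairs of strings whose first difference is in position $h-e$. The support of $\gamma_e$ consists of the pairs whose last difference is in position $e+1$. So each of the two families partitions the off-diagonal positions.

Two tensor products of $I_2,H,\varepsilon$ commute if $\varepsilon$ meets $H$ in an even number of positions, and anticommute otherwise. This number is $1$ for two distinct $\lambda$'s and for two distinct $\gamma$'s. For $\lambda_e$ and $\gamma_{e'}$ it is $2$ if the $\varepsilon$ of $\lambda_e$ lies strictly to the left of that of $\gamma_{e'}$, and $0$ otherwise.

It follows that the matrices
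$$\Lambda_e=\sigma_3\otimes\lambda_e,\qquad \Gamma_e=\sigma_1\otimes\gamma_e,\qquad \Gamma_*=\varepsilon\otimes I_{2^h}$$
are skew-symmetric and anticommute in pairs. Their nonzero entries are $\pm1$, and their supports partition the off-diagonal positions of a square of order $2^{h+1}$. We call them *variables*.

**Step 2: substitution.** We work on
$$\mathbb R^2\otimes\mathbb R^{2^k}\otimes\mathbb R^{2^f}\otimes\mathbb R^{2^g}\otimes\mathbb R^v,$$
and call $\mathbb R^{2^f}$ the *middle* factor. The middle factor of $\Lambda_e$ is $I$ if $e<g$, and is $X$ if $e\ge g+f$. The middle factor of $\Gamma_e$ is $X$ if $e\ge k+f=g$.

If a variable $O$ has middle factor $X$ or $I$, let $O^\circ$ be the tensor product of its other three factors. If the middle factor is $X$ and $M$ is admissible, let $O[M]$ act as $O^\circ$ on those three factors and as $M$ on $\mathbb R^{2^f}\otimes\mathbb R^v$. Then $O[M]$ is skew-symmetric, has entries in $\{0,\pm1\}$, and has the same support as $O\otimes J$.

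Let $K$ be the sum of all the following terms.

| Type | Terms | Range |
|---|---|---|
| 0 | $\Theta=\sigma_3\otimes I_{2^k}\otimes I_{2^f}\otimes H_g\otimes T$ | |
| 1 | $\Lambda_e\otimes I_v$ | $0\le e<g$ |
| 2 | $\Lambda_e\otimes J$ | $g\le e<g+f$ |
| 2 | $\Gamma_*\otimes J$ and $\Gamma_e\otimes J$ | $0\le e<g$ |
| 3 | $\Gamma_e[M(P,0)]$ | $g\le e<g+f$ |
| 3 | $\Lambda_{g+f+i}[M_i]$ and $\Gamma_{g+f+i}[M_i']$ | $0\le i<k$ |

Every term is skew-symmetric, and every variable occurs exactly once. The terms of types 0 and 1 add up to
$$\sigma_3\otimes I_{2^k}\otimes I_{2^f}\otimes(H_g\otimes T+D\otimes I_v),$$
where $D$ has order $2^g$, zero diagonal, and entries $\pm1$ elsewhere. The matrix in parentheses also has zero diagonal and entries $\pm1$ elsewhere. So these terms fill the diagonal blocks of order $2^gv$, apart from the main diagonal. The terms of types 2 and 3 fill every position outside those blocks exactly once. Hence $I+K$ is a sign matrix.

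**Step 3: distinct terms anticommute.** There are seven cases.

* *Two terms of types 1 or 2.* The variables anticommute, while $I_v$ and $J$ commute.
* *Two terms of type 3.* The variables anticommute and have the same middle factor $X$, so their parts $O^\circ$ anticommute. The admissible matrices commute by Lemma 6.
* *Types 1 and 3.* The middle factors $I$ and $X$ commute, so again the parts $O^\circ$ anticommute. The type 1 term acts as the identity on $\mathbb R^{2^f}\otimes\mathbb R^v$.
* *Types 2 and 3.* Write $O[M(C,W)]=O\otimes CR+Y$, where $Y$ acts as $O^\circ$ on three factors and as $W(I\otimes R)$ on the other two. The first summand anticommutes with the type 2 term, because $CR$ commutes with $J$. Both products of $Y$ with the type 2 term vanish, because $I\otimes J$ annihilates $W$ and $RJ=JR=J$.
* *Types 0 and 1.* On $\mathbb R^{2^g}$, the matrix $H_g$ meets $\varepsilon$ exactly once. All other factors commute.
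* *Types 0 and 2.* Both products vanish, since $TJ=JT=0$.
* *Types 0 and 3.* Admissible matrices anticommute with $I\otimes T$. So it suffices to show that $\sigma_3\otimes I_{2^k}\otimes H_g$ commutes with $O^\circ$. If $O=\Lambda_e$ with $e\ge g+f$, the first and last factors of $O^\circ$ are $\sigma_3$ and $H_g$, so this is clear. If $O=\Gamma_e$ with $e\ge g$, there are exactly two sign changes: $\sigma_3$ meets $\sigma_1$, and $H_g$ meets one $\varepsilon$.

**Step 4: the square.** By Step 3, $-K^2$ is the sum of the negatives of the squares of the terms. Put $N=2^{g+f}$, and suppress identity tensor factors.

* Types 0 and 1 contribute $-2^gT^2+(2^g-1)I$, which equals $2^gP^2-I$ by (2).
* Type 2 contributes $\bigl((N-2^g)+1+(2^g-1)\bigr)J^2=NJ^2$.
* For $O=\Lambda_e$ or $\Gamma_e$ of type 3 we have $-O[M]^2=2^{e-f}M^2$. So type 3 contributes
$$(N-2^g)P^2+N2^{-f}\sum_{i<k}2^i\bigl(M_i^2+M_i'^{\,2}\bigr).$$

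Adding these and applying (5), we obtain
$$-K^2=(2^{k+1}Nv-1)I=(2^{h+1}v-1)I .$$
Thus $I+K$ is a skew Hadamard matrix of order $2^{h+1}v$. ∎

## 5. Proof of Theorem 1

Suppose $I+K$ is a skew Hadamard matrix of order $n$. Then $K\otimes H+I\otimes\varepsilon$ is skew-symmetric, has entries $\pm1$ off the diagonal, and has square $-(2n-1)I$. So the order can always be doubled. Starting from order $1$, this settles $v=1$. For $v\ge3$, it suffices to find one $t\le52\ell$.

**The multiplicities.** We have $L\ge2$ and $L+2\le v+1\le2L$. Hence
$$L\le\frac{2L^2}{v+1}\le\frac{2L^2}{L+2}\le2L-2 .$$
Let $d$ be the least even integer with $d\ge2L^2/(v+1)$, and put
$$a=2L-d,\qquad b=\frac{d(v+1)-2L^2}{4}.$$
Then $a$ is even and $2\le a\le L$. Since $d$, $v+1$ and $L$ are even, $b$ is an integer. The minimality of $d$ gives $0\le b<(v+1)/2\le L$. Thus each of $a-1$, $a/2$ and $b$ lies in $[0,L)$ and can be written with $\ell$ binary digits.

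**The matrices.** Take $k=2\ell$. For $0\le i<\ell$, with "digit $i$" meaning the coefficient of $2^i$, choose as follows.

* Let $M_i=M(P,0)$ if digit $i$ of $a-1$ is $1$, and $M_i=M(J,0)$ otherwise.
* Let $M_i'=M(J-2I,0)$ if digit $i$ of $b$ is $1$, and $M_i'=M(J,0)$ otherwise.
* Let $M_{\ell+i}=M(I,W)$ and $M'_{\ell+i}=M(I,-W)$, where $W=W_2$ if digit $i$ of $a/2$ is $1$, and $W=W_1$ otherwise.

**Verification of (5).** We use (3) and (4), and suppress the factor $I_{2^f}$. The initial term $P^2+J^2$ and the indices below $\ell$ have total weight $2+2(L-1)=2L=a+d$. They contribute
$$aP^2+b(J-2I)^2+(d-b)J^2 .$$
The indices from $\ell$ to $2\ell-1$ have total weight $2L(L-1)$. Of this, $2L\cdot a/2=aL$ belongs to $W_2$. They contribute
$$2L(L-1)\bigl((v+1)I-J\bigr)+a\,(vI-J+T^2).$$
Since $P^2=I-T^2$, the terms in $T^2$ cancel. Using $J^2=vJ$ and $2L(L-1)+a=2L^2-d$, the left side of (5) becomes
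$$(2L^2-d)\bigl((v+1)I-J\bigr)+b\bigl(4I+(v-4)J\bigr)+(d-b)vJ .$$
The coefficient of $J$ is $d(v+1)-2L^2-4b=0$. The coefficient of $I$ is
$$(2L^2-d)(v+1)+4b=2L^2v=2^{k+1}v .$$
So (5) holds. Proposition 7 now gives a skew Hadamard matrix of order $2^tv$ with
$$t=2k+2f+1\le4\ell+2(24\ell-19)+1=52\ell-37 .$$
Doubling gives every larger $t$. ∎

## References

1. M. Cati and D. V. Pasechnik, *A database of constructions of Hadamard matrices*, arXiv:2411.18897.
2. R. Craigen, *Signed groups, sequences, and the asymptotic existence of Hadamard matrices*, J. Combin. Theory Ser. A 71 (1995), 241–254.
3. D. Ž. Đoković, I. S. Kotsireas, K. Kumar, P. Ó Catháin and J. Seberry, *Skew and symmetric Hadamard matrices*, arXiv:2612.12658. Kline's results are quoted from Section 5 of this survey.
4. C. Du and Y. Jiang, *Golay complementary sequences of arbitrary length and asymptotic existence of Hadamard matrices*, arXiv:2401.15381.
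5. J.-M. Goethals and J. J. Seidel, *Strongly regular graphs derived from combinatorial designs*, Canad. J. Math. 22 (1970), 597–614.
6. J. Jasper, D. G. Mixon and M. Fickus, *Kirkman equiangular tight frames and codes*, IEEE Trans. Inform. Theory 60 (2014), 170–181.
7. H. Kharaghani, *New class of weighing matrices*, Ars Combin. 19 (1985), 69–72.
8. A. Kolpakov, *Hadamard orders in short intervals*, Hexagon 2612.00445v2 (2026), Lemma 8, as quoted in [3] and [13].
9. J. Seberry Wallis, *On the existence of Hadamard matrices*, J. Combin. Theory Ser. A 21 (1976), 188–195.
10. J. Seberry, *On skew Hadamard matrices*, Ars Combin. 6 (1978), 255–276.
11. K. B. Reid and E. Brown, *Doubly regular tournaments are equivalent to skew Hadamard matrices*, J. Combin. Theory Ser. A 12 (1972), 332–338.
12. P. J. Robinson, *Using product designs to construct orthogonal designs*, Bull. Austral. Math. Soc. 16 (1977), 297–305.
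13. C. Young, *An asymptotic form of the Hadamard conjecture*, arXiv:2612.12372.
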